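# Informationally Robust Multi-Item Screening without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller of several items knows the prior distribution of a buyer's valuations, but not what the buyer learns about them. The known exact solutions of this problem, and of the companion problem of buyer-optimal learning, require the items to be exchangeable or proportional in conditional mean. We drop this requirement. For every prior, the optimal revenue guarantee is attained and equals the least total upward variation of the items' revenue curves along a one-dimensional signal. A menu of $K$ options loses at most $6/K$ times the largest surplus, whatever the number of items. This order is tight, and such a menu can be computed from polynomially many samples. The formula also gives a necessary and sufficient condition for the optimality of bundling. Our main result is that the condition holds for all independent items with values in $[0,1]$ and bounded densities, once the number of items exceeds a threshold that depends only on the density bound. A random price for the grand bundle is then exactly optimal, and buyer-optimal learning yields efficient trade. In contrast, with two correlated items, buyer-optimal learning can be incompatible with efficiency.

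## 1. Introduction

Revenue-maximizing mechanisms for several items are rarely simple. They may require infinitely many lotteries and can be hard to compute, even when valuations are independent (Daskalakis et al. 2014, 2017). They also presume that the seller knows how well the buyer is informed. The informationally robust approach drops this presumption and evaluates a mechanism by its lowest revenue over all signals that the buyer might observe.

For one item, the problem is solved. Roesler and Szentes (2017) show that the signal that is worst for the seller is also best for the buyer, and that it leads to efficient trade. Du (2018) shows that a random price secures the resulting revenue under every signal.

Deb and Roesler (2024) extend both results to several items with an exchangeable prior, where the seller should offer only the grand bundle. Che and Zhong (2025) extend the optimality of bundling to priors under which each item's expected value, given the total value, is a fixed share of that total. Under either assumption, a signal about the total places the buyer's valuations on a ray, and the problem reduces to the one-item case. These assumptions are restrictive. For independent items, they force all items to have the same ratio of variance to mean. To our knowledge, neither problem has been solved even for independent items that violate them.

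We obtain three results.

1. **Arbitrary priors.** We give an exact formula for the optimal guarantee and prove that a saddle point exists (Theorem 1). Menus of $O(1/\varepsilon)$ options are $\varepsilon$-optimal relative to the largest surplus, uniformly in the prior and the number of items. The theorem also covers moment information, such as a known mean and a bound on the covariance matrix.
2. **A condition for bundling.** Bundling is robustly optimal if and only if some one-dimensional signal gives every item an increasing revenue curve and starts at the Roesler–Szentes price of the bundle (Theorem 2). Such a signal is buyer-optimal.
3. **Heterogeneous independent items.** The condition holds for every sufficiently large collection of independent items with values in $[0,1]$ and uniformly bounded densities (Theorem 3). This solves both problems in closed form for such items.

The third result differs from the familiar consequence of the law of large numbers that bundling is nearly optimal for many items. Here the loss from bundling is exactly zero at a finite number of items.

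The main difficulty is that, without symmetry, learning the total moves the valuations along a curve that is not a ray, which the seller may be able to exploit. Nature has little room to repair this, because its signal must still reveal exactly whether the total lies below a certain threshold. We show that near this threshold, the prior has about twice the density that the worst-case distribution needs. Nature spends part of this surplus on selecting, at each value of the total, a subpopulation whose mean valuation lies on a common ray. It uses another part to connect that ray to the bulk of the prior.

### 1.1. Literature Review

Besides the four papers above, the closest work is Brooks and Du (2024). They bound the optimal guarantee by two linear programs with ordered messages and signals. For multi-item auctions, they show that the gap closes as the number of messages grows. The ordered menus, the pointwise certificate (2), and the comparison of the two bounds by a shift of indices that we use are single-buyer versions of their ideas. Theorem 1 adds an exact solution, a tight rate that is free of the prior and the dimension, and more general ambiguity sets.

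With distributional ambiguity, Carroll (2017) proves that separate sales are optimal when only the marginals are known. Carrasco et al. (2018) treat moment conditions for one item. Che and Zhong (2025) treat dispersion conditions on disjoint groups of items, whereas our moment conditions may overlap. Our upper bound, Lemma 1, is the virtual-value argument of Myerson (1981) along a curve. Che and Zhong (2025) use it for capped Pareto rays, and Wang (2024) uses it for comonotonic curves whose revenue curves are unimodal.

Armstrong (1999) and Bakos and Brynjolfsson (1999) establish the asymptotic optimality of bundling for many items. With correlated valuations, finite menus may earn a negligible share of the Bayesian optimum (Hart and Nisan 2019), and learning a good mechanism may take exponentially many samples (Dughmi et al. 2014). Pernoud and Yang (2025) find inefficient trade when the buyer can commit only to a direction of learning. Our Example 2 permits all signals.

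### Notation

Subscripts on vectors denote items, and $\mathbf 1$ is the all-ones vector. The random variable $Z$ is uniform on $(0,1]$. A *garbling* of a random vector $X$ is a conditional expectation $\mathbb E[X\mid S]$, where the signal $S$ may use independent randomization. Monotonicity is meant in the weak sense.

We use the theorem of Strassen (1965): for compactly supported laws, $F$ is the law of a garbling of $X$ if and only if $\int\varphi\,dF\le \mathbb E\varphi(X)$ for all continuous convex $\varphi$. On the real line, it suffices to check equality of the means and the functions $\varphi(t)=(t-x)^+$.

## 2. Model Formulation

A seller with zero cost offers $J$ items to one risk-neutral buyer. The buyer's vector of expected valuations $v$ lies in a compact convex set $\mathcal V\subset\mathbb R^J_+$. An allocation $q$ at payment $t$ gives him utility $q^\top v-t$. Feasible allocations form a compact convex set $Q\subseteq[0,1]^J$ that contains $0$ and the unit vectors. Let
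$$h(y)=\max_{q\in Q}q^\top y,\qquad W=\max_{v\in\mathcal V}h(v).$$
The function $h$ is sublinear and increasing, and $h(y)\ge y_j^+$ for every $j$. An *additive* buyer has $Q=[0,1]^J$ and $h(y)=\sum_jy_j^+$. A simplex $Q$ describes a unit-demand buyer.

Let $\mathcal M$ be the set of Borel mechanisms $M=(q,t):\mathcal V\to Q\times\mathbb R$ that satisfy
$$q(v)^\top v-t(v)\ge q(v')^\top v-t(v')\quad\text{(IC)},\qquad q(v)^\top v-t(v)\ge0\quad\text{(IR)}$$
for all $v,v'\in\mathcal V$. By (IC), $t$ is bounded. Write $\mathrm{Rev}(M,F)=\int t\,dF$. Given an ambiguity set $\mathcal F$ of distributions on $\mathcal V$, the seller solves
$$\mathcal R^*=\sup_{M\in\mathcal M}\ \inf_{F\in\mathcal F}\ \mathrm{Rev}(M,F).\tag{1}$$
A mechanism that attains the supremum is *robustly optimal*.

**Assumption 1.** The set $\mathcal F$ is nonempty, convex, weakly closed, and closed under garbling.

Our leading case is *informational ambiguity*. The true valuation $\theta\in\mathcal V$ has a known prior $P$, and $\mathcal F=\mathcal F(P)$ consists of the laws of all garblings of $\theta$. Assumption 1 then follows from Strassen's theorem. It also holds for any nonempty set defined by upper bounds on expectations of continuous convex functions. One example is $\{F:\mathbb E_Fv=\bar v,\ \mathrm{Cov}_F(v)\preceq\Sigma\}$.

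We first construct a family of feasible mechanisms and defer the matching upper bound to Section 3.

**Definition 1 (Ladder Menu).** A *ladder menu* of size $K\ge1$ is a list of options $(q^k,t^k)\in Q\times\mathbb R$, $k=0,\dots,K$, with $(q^0,t^0)=(0,0)$. Its *certificate* is the concave function
$$\Psi(v)=\min_{0\le k\le K}\Big\{t^k+\frac{K-k}{2}\Big[(q^{k+1}-q^k)^\top v-(t^{k+1}-t^k)\Big]\Big\},\tag{2}$$
where the term for $k=K$ is $t^K$.

A buyer who chooses option $k<K$ weakly prefers it to option $k+1$, so the bracket in (2) is nonpositive. Hence a buyer with valuation $v$ pays at least $\Psi(v)$, however he breaks ties.

The coefficients in (2) come from the grid
$$z_k=\frac{(K+1-k)(K+2-k)}{(K+1)(K+2)},\qquad \alpha_k=z_k-z_{k+1},\tag{3}$$
for which $z_0=1$, $z_{K+1}=0$, and $z_{k+1}/\alpha_k=(K-k)/2$. For a probability vector $\alpha'$ on $\{0,\dots,K\}$, let $\mathcal C(\alpha')$ be the set of $(v^0,\dots,v^K)\in\mathcal V^{K+1}$ with $\sum_k\alpha'_k\delta_{v^k}\in\mathcal F$. Define
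$$L_K=\min_{(v^k)\in\mathcal C(\alpha)}\ \sum_{k=0}^{K-1}h\big(z_{k+1}v^k-z_{k+2}v^{k+1}\big).\tag{4}$$

**Proposition 1.** *There is a ladder menu of size $K$, with $|t^k|\le KW$ for all $k$, such that $\int\Psi\,dF\ge L_K$ for every $F\in\mathcal F$. In particular, $\mathcal R^*\ge L_K$.*

Proofs that do not appear in the text are in the appendix.

## 3. Optimality of Ladder Menus and Their Limit

We now look for a saddle point, that is, a pair $(M^*,F^*)\in\mathcal M\times\mathcal F$ with $\mathrm{Rev}(M,F^*)\le\mathrm{Rev}(M^*,F^*)\le\mathrm{Rev}(M^*,F)$ for all $M\in\mathcal M$ and $F\in\mathcal F$. Nature's strategy will be indexed by a single quantile.

**Definition 2 (Curve and Upward Variation).** A *curve* is a Borel map $v:(0,1]\to\mathcal V$. It is *admissible* if the law $F_v$ of $v(Z)$ belongs to $\mathcal F$. Its *revenue curves* are the coordinates of $w(z)=zv(z)$, with $w(0)=0$. Its *upward variation* is
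$$\mathrm{UV}(v)=\sup\Big\{\sum_{k=0}^{n}h\big(w(s_k)-w(s_{k+1})\big):\ n\ge0,\ 1\ge s_0>\dots>s_{n+1}=0\Big\}.$$

For an additive buyer, $\mathrm{UV}(v)$ is the sum of the positive variations of $w_1,\dots,w_J$. It equals $\mathbf 1^\top v(1)$ when every $w_j$ is increasing.

**Lemma 1.** *Let $M=(q,t)\in\mathcal M$.*

*(i) For any $1\ge s_0>\dots>s_{n+1}=0$ and $v^0,\dots,v^n\in\mathcal V$, with $v^{n+1}=0$,*
$$\sum_{k=0}^n(s_k-s_{k+1})\,t(v^k)\le\sum_{k=0}^nh\big(s_kv^k-s_{k+1}v^{k+1}\big).$$

*(ii) For every curve $v$, $\mathrm{Rev}(M,F_v)\le \mathrm{UV}(v)$.*

On the grid (3), the bound in part (i) differs from (4) by a shift of one index. The grid is chosen so that this shift costs little.

**Proposition 2.** *Let $(v^k)$ attain the minimum in (4), and set $v^{K+1}=0$. Then*
$$U_K:=\sum_{k=0}^Kh\big(z_kv^k-z_{k+1}v^{k+1}\big)\le L_K+\frac{6W}{K}.$$

**Theorem 1.** *Under Assumption 1,*
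$$\mathcal R^*=\min\{\mathrm{UV}(v):\ v\text{ is an admissible curve}\}.\tag{5}$$
*There is a mechanism $M^*$ such that $(M^*,F_v)$ is a saddle point for every minimizer $v$. Moreover, for every $K\ge1$, the ladder menu of Proposition 1 guarantees at least $\mathcal R^*-6W/K$ under any tie-breaking.*

*Proof.* Proposition 1, Lemma 1(i), and Proposition 2 give
$$L_K\le\mathcal R^*\le U_K\le L_K+6W/K.$$
This proves the last claim. Lemma 1(ii) gives $\mathcal R^*\le\mathrm{UV}(v)$ for every admissible curve.

To construct nature's strategy, take a minimizer of (4). Put $v^{(K)}(z)=v^k$ and $w^{(K)}(z)=z_kv^k$ on $(z_{k+1},z_k]$, with $w^{(K)}(0)=0$. Since $h$ is subadditive, every sum in Definition 2, evaluated at $w^{(K)}$, is at most $U_K\le 7W$. The coordinates of $w^{(K)}$ are nonnegative and start at zero, so they have uniformly bounded variation.

By Helly's selection theorem, a subsequence of $w^{(K)}$ converges pointwise to some $w$. The mesh of (3) tends to zero, so $v^{(K)}(z)\to v(z):=w(z)/z$ for every $z>0$. The curve $v$ is admissible because $\mathcal F$ is weakly closed. Passing to the limit in each finite sum gives $\mathrm{UV}(v)\le\lim U_K=\mathcal R^*$. This proves (5).

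To construct the seller's strategy, consider the menus of Proposition 1. No price is below $-W$, since otherwise every type would pay a negative amount, contradicting $L_K\ge0$. Options priced above $W$ are never chosen, so we delete them. A subsequence of the remaining menus converges in the Hausdorff metric to a compact subset of $Q\times[-W,W]$ that contains $(0,0)$.

Let $M^*=(q^*,t^*)$ give each type a best option in the limit menu, breaking ties by the highest price and then lexicographically. Every limit point of a type's choices from the finite menus is a best option in the limit menu. Hence $t^*(v)$ is at least the upper limit of that type's payments. Fatou's lemma gives $\mathrm{Rev}(M^*,F)\ge\lim L_K=\mathcal R^*$ for all $F\in\mathcal F$. Together with Lemma 1(ii), this proves the saddle-point property. $\square$

The order $1/K$ cannot be improved, even for one item.

**Proposition 3.** *Let $J=1$, let $\mathcal V=[0,1]$, and let $P$ be the prior on $\{0,1\}$ with mean $2/e$. Under $\mathcal F(P)$, we have $\mathcal R^*=1/e$. A mechanism with at most $K+1$ distinct options guarantees at most $\mathcal R^*\big/\big(1+\frac1{11(K+1)}\big)$.*

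The finite programs are also tractable. For polyhedral $\mathcal V$ and $Q$, with a known mean and a covariance bound, (4) is a semidefinite program. Under informational ambiguity, samples from the prior suffice.

**Corollary 1.** *Consider an additive buyer, an arbitrary prior $P$ on $\mathcal V=[0,1]^J$, and $\varepsilon,\delta\in(0,1)$. From $\mathrm{poly}(J,1/\varepsilon,\ln(1/\delta))$ independent samples of $\theta$, one linear program of polynomial size produces a ladder menu of size $\lceil12/\varepsilon\rceil$. With probability at least $1-\delta$, this menu guarantees $\mathcal R^*-\varepsilon J$ over $\mathcal F(P)$.*

## 4. A Necessary and Sufficient Condition for Bundling

From now on, the buyer is additive and $\mathcal F=\mathcal F(P)$. Let $T=\mathbf 1^\top\theta$ be the value of the grand bundle, and assume $\mu:=\mathbb ET>0$.

We also consider the reverse timing, in which the seller responds to the signal structure. An *outcome* is a pair $(F,M)$ in which $F\in\mathcal F(P)$ and $M$ maximizes $\mathrm{Rev}(\cdot,F)$. It is *efficient* if total surplus equals $\mu$. It is *buyer-optimal* if it maximizes the buyer's expected utility among all outcomes.

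### 4.1. Warm Up: The Grand Bundle as One Item

For $x\ge p>0$, we have $\mathbb E\min\{p/Z,x\}=p+p\ln(x/p)$. The Roesler–Szentes price of the bundle is
$$p^*=\min\big\{p>0:\ \mathbb E\min\{T,x\}\le p+p\ln(x/p)\ \text{ for all }x\ge p\big\}.\tag{6}$$
The next lemma collects the facts that we need from Roesler and Szentes (2017) and Du (2018).

**Lemma 2.** *The minimum in (6) exists, and $p^*\le\mu$. The best guarantee of a random price for the grand bundle is $p^*$.*

*(i) If $\mathbb P(T<p^*)=0$, the price $p^*$ attains this guarantee.*

*(ii) Otherwise, there is $b>p^*$ with*
$$\mathbb E\min\{T,b\}=p^*+p^*\ln(b/p^*),\tag{7}$$
*and the price with density $1/(x\ln(b/p^*))$ on $[p^*,b]$ attains the guarantee. If $T$ has no atoms, then $\mathbb P(T\le b)=1-p^*/b$.*

### 4.2. General Priors

Formula (5) determines when no mechanism improves on this random price.

**Theorem 2.** *The following statements are equivalent.*

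*(i) A random price for the grand bundle is robustly optimal, that is, $\mathcal R^*=p^*$.*

*(ii) There is an admissible curve with $\mathbf 1^\top v(1)=p^*$ whose revenue curves are all increasing.*

*(iii) There is an outcome in which the buyer purchases the grand bundle at price $p^*$ with probability one.*

*When they hold, the outcome in (iii) is buyer-optimal and gives the buyer $\mu-p^*$, and every buyer-optimal outcome is efficient.*

*Proof.* We first show that every admissible curve with $\mathrm{UV}(v)\le p^*$ satisfies
$$\mathbf 1^\top v(z)\ge p^*\quad\text{for almost every }z.\tag{8}$$
This is immediate if $T\ge p^*$ almost surely. Otherwise, $z\mathbf 1^\top v(z)\le\mathrm{UV}(v)\le p^*$ gives
$$\min\{\mathbf 1^\top v(z),b\}\le\min\{p^*/z,b\}.$$
By Jensen's inequality, the integral of the left side is at least $\mathbb E\min\{T,b\}$. By (7), this is the integral of the right side. The two sides therefore agree almost everywhere, and (8) follows.

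Suppose (i) holds, and take a minimizer in (5). By (8), $\mathbf 1^\top w(z)\ge zp^*$ for almost every $z$. For such $z$, the negative variations of the $w_j$ on $[0,z]$ sum to at most $\mathrm{UV}(v)-\mathbf 1^\top w(z)\le(1-z)p^*$. Letting $z\to1$ shows that each $w_j$ is increasing on $[0,1)$. Redefining $v(1)$ as the left limit gives (ii).

Under (ii), $\mathrm{UV}(v)=p^*$. By (8), almost every type accepts the bundle at price $p^*$, and by Lemma 1, no mechanism earns more. This gives (iii). Statement (iii) implies $\mathcal R^*\le p^*$, which gives (i) by Lemma 2.

Finally, every outcome has revenue at least $\mathcal R^*$ and total surplus at most $\mu$. The outcome in (iii) meets both bounds. $\square$

If $\mathbb E[\theta\mid T]=T\rho$ for a fixed vector $\rho$, then (ii) holds with $v(z)=\min\{p^*/z,B\}\rho$ for a suitable $B$. For additive valuations, this recovers the pure-bundling theorems of Deb and Roesler (2024) and Che and Zhong (2025). The next two examples show that their conclusions can fail for other priors.

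**Example 1 (Bundling can fail for independent items).** Let $J\ge2$. Let $\theta_1$ be uniform on $[0,1]$, and let the other items be uniform on $[1-\frac1{10(J-1)},1]$, all independently. Then $T\le J-1+\theta_1$, which is stochastically dominated by $(J-1)/Z$. Hence $p^*\le J-1$.

Now sell items $2,\dots,J$ at their lowest values, and sell item 1 at a price with density $1/(x\ln4)$ on $[1/4,1]$. This guarantees $J-1.1+(1/2-1/4)/\ln4$, which exceeds $J-1$.

**Example 2 (Buyer-optimal learning can be incompatible with efficiency).** Let $Y=\min\{1/Z,2\}$ and $\theta=(12Y,Y^2)$. Then $\mathbb E\theta_2=3$ and $\mu=15+12\ln2$.

Under full information, the revenue curves are $12\min\{1,2z\}$ and $\min\{1/z,4z\}$, so the upward variation is $14$. The item prices $12$ and $4$ earn $14$ and are therefore optimal. In this inefficient outcome, the buyer obtains $12\ln2$.

Now take any efficient outcome. All valuations are positive, so almost every type receives both items. These types pay a common price $r$ and satisfy $v_1+v_2\ge r$. Since $Y^2\le3Y-2$, we also have $v_2\le v_1/4-2$, and hence $v_1\ge0.8(r+2)$.

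If $r\le15$, this gives $v_1\ge r-1.4$. The seller could then sell item 1 at $r-1.4$ and item 2 at a price with density $1/(x\ln 2)$ on $[2,4]$. She would earn at least $r-1.4+(3-2)/\ln2>r$, a contradiction. Thus $r>15$, and every efficient outcome gives the buyer less than $12\ln2$.

## 5. Optimality of Bundling for Many Independent Items

In Example 1, the densities grow with the number of items. When they remain bounded, the condition of Theorem 2 eventually holds, however much the items differ.

**Theorem 3.** *For every $D\ge1$, there is $J_0(D)$ with the following property. Let $J\ge J_0(D)$, and let $\theta_1,\dots,\theta_J$ be independent, with densities on $[0,1]$ bounded by $D$. Then the random bundle price in Lemma 2(ii) is robustly optimal among all mechanisms, and $\mathcal R^*=p^*$. A buyer-optimal outcome exists, every such outcome is efficient, and it gives the buyer*
$$\mu-p^*=(1+o(1))\,\sigma\sqrt{\ln J},\qquad\text{where }\sigma^2=\mathrm{Var}(T).$$

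It suffices to prove the conclusions for all large $J$ along an arbitrary sequence of instances with $J\to\infty$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $D$. We write $p=p^*$. The density bound gives $\mathbb E\theta_j\ge1/(2D)$ and $\mathrm{Var}(\theta_j)\ge1/(12D^2)$. Hence $\mu\asymp J$ and $\sigma\asymp\sqrt J$.

The proof of Theorem 2 indicates what to construct. Equality in Jensen's inequality means that the signal reveals whether $T\le b$. On that event, the increasing revenue curves have a constant sum, so each of them is constant. The curve must therefore begin on the ray with direction
$$\rho=\frac{\mathbb E[\theta\mid T\le b]}{\mathbb E[T\mid T\le b]}.$$
The following lemma describes the prior near the threshold $b$.

**Lemma 3.** *For large $J$, case (ii) of Lemma 2 applies. There is $\tau\asymp\sqrt{(\ln J)/J}$ such that the following statements hold, with $\kappa=\tau\sqrt J$, $d=3(\ln\kappa)/\tau$, and $I=[b-d,b+d]$.*

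*(i) $\tau(b-p)\to2$, $\mathbb P(T\le b+d)\to0$, and $\mu-p=(1+o(1))\sigma\sqrt{\ln J}$.*

*(ii) The density of $T$ satisfies $f(t)=(2+o(1))e^{\tau(t-b)}/b$, uniformly on $I$.*

*(iii) $\|t\rho-\mathbb E\theta\|_\infty=O(\tau)$, uniformly for $t\in I$.*

*(iv) There is a randomized event $A\subseteq\{T\in I\}$ such that $\mathbb P(A\mid T=t)=0.9$ and $\mathbb E[\theta\mid A,T=t]=t\rho$ for almost every $t\in I$.*

Part (iv) takes the place of symmetry. After setting aside a tenth of the buyers at each value of the total, nature can put the mean valuation of the others exactly on the ray. The factor $2$ in part (ii) makes that loss affordable.

*Proof of Theorem 3.* We construct a uniform signal $Z$ whose curve $v(z)=\mathbb E[\theta\mid Z=z]$ satisfies condition (ii) of Theorem 2. Let $\bar z=p/(b+d)$. By Lemma 3(i), $b\asymp J$, $p/b\to1$, $\bar z\to1$, and $[p,b]\subset I$ for large $J$.

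*Step 1: quantiles in $[p/b,1]$.* On $A\cap\{T\le b\}$, let $Y=T$. On $A^c\cap\{T\le b\}$, let $Y$ be the conditional mean of $T$ on that event. The mean valuations on $\{T\le b\}$ and on $A\cap\{T\le b\}$ are multiples of $\rho$. The same is therefore true on $A^c\cap\{T\le b\}$, and so $\mathbb E[\theta\mid Y,T\le b]=Y\rho$.

Let $\nu$ be the unnormalized law of $Y$ on $\{T\le b\}$. Let $\gamma$ be the measure with density $p/t^2$ on $[p,b]$. Both have mass $1-p/b$. They have the same mean, because (7) gives
$$\int(b-t)\,d\nu=\mathbb E(b-T)^+=b-p-p\ln(b/p)=\int(b-t)\,d\gamma.$$

We claim that $\int(t-x)^+d\gamma\le\int(t-x)^+d\nu$ for all $x$. For $x\le p$, this follows from the equality of masses and means. For $x\ge b$, the left side is zero. For $p<x<b$, we have $\tau(b-x)\le2+o(1)$, so Lemma 3(ii) and (iv) give
$$\int(t-x)^+d\nu\ \ge\ 0.9\int_x^b(t-x)f(t)\,dt\ \ge\ (1.8-o(1))\frac{(b-x)^2}{b}\int_0^1(1-u)e^{-2u}du.$$
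The last integral equals $(1+e^{-2})/4$. The right side thus exceeds $0.51(b-x)^2/b$ for large $J$, uniformly in $x$. On the other hand, $\int(t-x)^+d\gamma\le(b-x)^2/(2p)$. Since $p/b\to1$, the claim follows.

By Strassen's theorem, on $\{T\le b\}$ we can garble $Y$ into a variable $Y'$ with law $\gamma$. Set $Z=p/Y'$. Then $Z$ has density one on $[p/b,1]$, and $v(z)=p\rho/z$ there.

*Step 2: quantiles in $[\bar z,p/b)$.* On $A\cap\{T>b\}$, set $Z=p/T$ with probability $p/(0.9\,T^2f(T))$, using independent randomization. By Lemma 3(ii), this probability is at most $0.6$ for large $J$. Then $Z$ has density one on $[\bar z,p/b)$. By Lemma 3(iv), $v(z)=p\rho/z$ there as well.

*Step 3: quantiles in $(0,\bar z)$.* Let $G$ be the part of $A\cap\{T>b\}$ that was not used in Step 2, and let $\beta=\mathbb P(G)$. Lemma 3 gives $\beta\to0$ and
$$\beta\ \ge\ 0.36\int_b^{b+d}f(t)\,dt\ \ge\ \frac{c\,e^{\tau d}}{\tau J}=\frac{c\,\kappa^3}{\tau J}=c\,\kappa\tau.\tag{9}$$
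The mean valuation on $G$ is $x=t_G\rho$ for some $t_G\in[b,b+d]$.

Let $H$ be the rest of the event on which $Z$ is still undefined. It has probability $\bar z-\beta\to1$. Denote its mean valuation by $y$. The mean valuation on $H^c$ is $t\rho$ for some $t\in[p,b+d]$. By Lemma 3(iii), both $x$ and $y$ are therefore within $O(\tau)$ of $\mathbb E\theta$ in every coordinate.

For large $J$, we have $2\beta<\bar z$. Define $\eta(z)=\min\{1,(\bar z-z)/(2\beta)\}$ on $(0,\bar z)$. On $G$, draw $Z$ independently with density $(1-\eta)/\beta$. On $H$, draw it with density $\eta/(\bar z-\beta)$. Then $Z$ has density one on $(0,\bar z)$, and
$$v(z)=(1-\eta(z))\,x+\eta(z)\,y.$$
By (9), for every $j$ and every $z\in(0,\bar z)$ other than $\bar z-2\beta$,
$$\frac{d}{dz}\big(zv_j(z)\big)\ \ge\ v_j(z)-\frac{|y_j-x_j|}{2\beta}\ \ge\ \frac1{2D}-O(\tau)-O(1/\kappa).$$
This is positive for large $J$, because $\tau\to0$ and $\kappa\to\infty$.

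*Step 4: conclusion.* The signal $Z$ is uniform, so the curve $v$ is admissible. Each revenue curve is increasing on $[0,\bar z)$. Its left limit at $\bar z$ is $\bar zt_G\rho_j\le p\rho_j$, and it equals $p\rho_j$ on $[\bar z,1]$. Thus every revenue curve is increasing, and $\mathbf 1^\top v(1)=p$. Theorem 2 and Lemma 3(i) complete the proof. $\square$

## 6. Summary

We studied the sale of several items to a buyer whose information is unknown, without symmetry assumptions on the prior. The optimal guarantee is the least upward variation of an admissible curve, and ladder menus approach it at a rate that does not depend on the number of items. This formula characterizes when bundling is optimal. For sufficiently many independent items with bounded densities, a random bundle price is exactly optimal, and buyer-optimal learning is efficient.

Two questions remain. Our proof gives no explicit threshold $J_0(D)$, and some of its error terms decay only logarithmically. We also do not characterize the buyer-optimal signal when the condition of Theorem 2 fails. Example 2 shows that such a characterization must allow for inefficient trade.

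## Appendix. Omitted Proofs

**Proof of Proposition 1.** Each set $\mathcal C(\alpha')$ is compact. It is nonempty, because all $v^k$ may equal the mean of a member of $\mathcal F$. The set of arrays $(\alpha'_k,\alpha'_kv^k)_{k}$ with $(v^k)\in\mathcal C(\alpha')$ is convex: mix two such distributions, and then garble the mixture by revealing only the label $k$. In particular, $\mathcal C(\alpha)$ is convex.

For $q^1,\dots,q^K\in Q$ and $q^0=0$, put $\lambda^k=\frac{K-k}2(q^{k+1}-q^k)$, with $\lambda^K=0$. Summation by parts gives
$$\sum_{k=0}^{K-1}(q^{k+1})^\top\big(z_{k+1}v^k-z_{k+2}v^{k+1}\big)=\sum_{k=0}^K\alpha_k(\lambda^k)^\top v^k.$$
The maximum of the left side over the allocations is the objective in (4). By the minimax theorem for bilinear functions on compact convex sets, we can fix allocations for which $\Phi(\alpha)=L_K$, where
$$\Phi(\alpha')=\min_{(v^k)\in\mathcal C(\alpha')}\sum_k\alpha'_k(\lambda^k)^\top v^k.$$

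The function $\Phi$ is finite and convex on the simplex, and $\alpha$ lies in its relative interior. Taking a subgradient and adding a constant to its entries, we obtain $a\in\mathbb R^{K+1}$ with
$$a^\top\alpha=0,\qquad \Phi(\alpha')+a^\top\alpha'\ge L_K\quad\text{for all }\alpha'.\tag{10}$$
Set $t^k=z_k^{-1}\sum_{i\ge k}\alpha_ia_i$. Then $t^0=0$ and $a_k=t^k-\frac{K-k}2(t^{k+1}-t^k)$. Hence $\Psi(v)=\min_k\{a_k+(\lambda^k)^\top v\}$.

Given $F\in\mathcal F$, label each $v$ by the first index that attains this minimum. Let $\alpha'_k$ and $v^k$ be the probability and the conditional mean of label $k$, with $v^k$ arbitrary if $\alpha'_k=0$. Then $(v^k)\in\mathcal C(\alpha')$, and (10) gives $\int\Psi\,dF\ge a^\top\alpha'+\Phi(\alpha')\ge L_K$.

It remains to bound the prices. Start from a minimizer for $\Phi(\alpha)$, and relabel a small mass $\delta$ from $k$ to $i$. This changes the objective by $\delta(\lambda^i-\lambda^k)^\top v^k\le\delta KW$. By (10), $a_k-a_i\le KW$. Since $a^\top\alpha=0$, we get $|a_k|\le KW$, and thus $|t^k|\le KW$. $\square$

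**Proof of Lemma 1.** (i) Let $q^k=q(v^k)$ and $u_k=(q^k)^\top v^k-t(v^k)$. Then (IR) gives $u_0\ge0$, and (IC) gives $u_{k+1}-u_k\ge(q^k)^\top(v^{k+1}-v^k)$ for $k<n$. Therefore,
$$\sum_{k=0}^n(s_k-s_{k+1})u_k=s_0u_0+\sum_{k<n}s_{k+1}(u_{k+1}-u_k)\ge\sum_{k<n}s_{k+1}(q^k)^\top(v^{k+1}-v^k).$$
Subtracting this from $\sum_k(s_k-s_{k+1})(q^k)^\top v^k$ bounds the payments by $\sum_k(q^k)^\top(s_kv^k-s_{k+1}v^{k+1})$. The definition of $h$ gives the claim.

(ii) Apply (i) with $s_k=(n-k+y)/(n+1)$ and $v^k=v(s_k)$ for $k\le n$, and integrate over $y\in(0,1]$. This gives $\int_0^1t(v(z))\,dz\le\mathrm{UV}(v)+\sup|t|/(n+1)$. Let $n\to\infty$. $\square$

**Proof of Proposition 2.** Let $\ell_k$ be the $k$th term in (4), and let $\Lambda_m=\sum_{k=m}^{K-1}\ell_k$. Replacing $v^{m+1},\dots,v^K$ by their weighted average is a garbling. It leaves $\ell_0,\dots,\ell_{m-1}$ unchanged and makes the remaining sum at most $(z_{m+1}+z_{m+2})W$. Minimality therefore gives $\Lambda_m\le2z_{m+1}W$. Pooling all the points gives $\Lambda_0\le W$.

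The ratios $r_k=z_{k+1}/z_k=(K-k)/(K+2-k)$ decrease in $k$. Hence, coordinatewise,
$$z_{k+1}v^k-z_{k+2}v^{k+1}\ge r_k\big(z_kv^k-z_{k+1}v^{k+1}\big),\qquad k<K.$$
The $k$th term of $U_K$ is thus at most $\ell_k/r_k=(1+\frac2{K-k})\ell_k$ for $k<K$, and the last term is at most $z_KW$. Summation by parts yields
$$U_K-L_K\le\frac{2\Lambda_0}K+\sum_{m=1}^{K-1}\frac{2\Lambda_m}{(K-m)(K-m+1)}+z_KW\le\frac{2W}K+\frac{(4K-2)W}{(K+1)(K+2)}\le\frac{6W}K.\qquad\square$$

**Proof of Proposition 3.** Here $\mathcal F(P)$ consists of all laws on $[0,1]$ with mean $2/e$. The price with density $1/x$ on $[1/e,1]$ guarantees $1/e$. The law $F^*$ of $\min\{1/(eZ),1\}$ belongs to $\mathcal F(P)$, and by Lemma 1 it holds every mechanism to $1/e$. Thus $\mathcal R^*=1/e$.

Take a mechanism with at most $K+1$ options and guarantee $g>0$. Its payment rule is constant on each of at most $K+1$ intervals. The infimum of its expected payment over laws with a given mean is convex in that mean. A supporting line at $2/e$ gives $t(v)\ge\ell(v):=g+\lambda(v-2/e)$. Since $t(0)\le0$, we have $\lambda\ge eg/2$.

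On an interval of length $\delta$ where $t$ is constant, the integral of $t-\ell$ is at least $\lambda\delta^2/2$. The density of $F^*$ is at least $1/e$ on $[1/e,1)$. By the Cauchy–Schwarz inequality,
$$\frac1e\ge g+\int(t-\ell)\,dF^*\ge g+\frac{\lambda(1-1/e)^2}{2e(K+1)}\ge g\Big(1+\frac1{11(K+1)}\Big).\qquad\square$$

**Proof of Corollary 1.** Let $K=\lceil12/\varepsilon\rceil$, and note that $W=J$. Maximize the sample mean of $\Psi(\theta)$ over ladder menus with $|t^k|\le KJ$. By (2), this is a linear program.

On this class, $|\Psi|\le3K^2J$. Also, $\Psi$ is $3KJ$-Lipschitz in the $K(J+1)$ parameters $(q^k,t^k/J)$ under the sup norm. Apply Hoeffding's inequality and a union bound to a grid of mesh $\varepsilon/(48K)$. With $O\big(K^4\varepsilon^{-2}(KJ\ln K+\ln(1/\delta))\big)$ samples, all sample means are within $\varepsilon J/4$ of their expectations with probability at least $1-\delta$.

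Since $P\in\mathcal F(P)$, Proposition 1 and Theorem 1 show that the chosen menu has $\mathbb E\Psi(\theta)\ge L_K-\varepsilon J/2\ge\mathcal R^*-\varepsilon J$. Concavity of $\Psi$ gives $\int\Psi\,dF\ge\mathbb E\Psi(\theta)$ for every $F\in\mathcal F(P)$. $\square$

**Proof of Lemma 2.** The set in (6) contains $\mu$ and is closed in $(0,\infty)$. Taking $x$ to be an upper bound of $T$ shows that it is bounded away from zero. Hence the minimum exists, and $p^*\le\mu$.

Choose $B\ge p^*$ with $p^*+p^*\ln(B/p^*)=\mu$. By (6) and Strassen's theorem, $\min\{p^*/Z,B\}$ has the law of a garbling of $T$. Under this garbling, no bundle price earns more than $p^*$. Part (i) is now immediate.

In part (ii), the inequality in (6) at $p=p^*$ is strict at $x=p^*$, and its slack tends to infinity with $x$. If it were strict for all $x$, continuity and compactness would make a slightly smaller $p$ feasible. Thus (7) holds for some $b>p^*$. If $T$ has no atoms, differentiating the slack at its minimizer $b$ gives $\mathbb P(T>b)=p^*/b$.

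Under the stated random price, a buyer with valuation $v$ pays at least $(\min\{\mathbf 1^\top v,b\}-p^*)/\ln(b/p^*)$. This function is concave, so Jensen's inequality and (7) give the guarantee $p^*$. $\square$

The proof of Lemma 3 uses two auxiliary lemmas. The first is a local limit theorem, proved by the classical Fourier method, together with two consequences. Let $\phi$ denote the standard normal density.

**Lemma 4.** *Let $X_1,\dots,X_J$ be independent, with densities on $[0,1]$ bounded by $eD$. Let $S=\mathbf 1^\top X$ have mean $b$, variance $s^2$, and continuous density $g$. Let $m(t)=\mathbb E[X\mid S=t]$. Uniformly over all such collections, as $J\to\infty$:*

*(i) $s\asymp\sqrt J$ and $\sup_t|s\,g(t)-\phi((t-b)/s)|\to0$.*

*(ii) $g(t)\,|m_j(t)-\mathbb EX_j|\le\big(C|t-b|/\sqrt J+o(1)\big)/J$, uniformly in $t$ and $j$.*

*(iii) For large $J$, almost every $t$ with $|t-b|\le\sqrt J$, and every $a\perp\mathbf 1$,*
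$$\mathbb E\big[\,|a^\top(X-m(t))|\ \big|\ S=t\big]\ge c\|a\|_2.$$

*Proof.* (i) The density bound gives $s\asymp\sqrt J$. Let $\varphi_j$ be the characteristic function of $X_j$. For $u\ne0$ and a suitable phase $\vartheta$, we have $1-|\varphi_j(u)|=\mathbb E[1-\cos(uX_j-\vartheta)]$.

For $0<\delta\le1$, the set of $x\in[0,1]$ for which $ux-\vartheta$ lies within $\delta$ of $2\pi\mathbb Z$ has length at most $5\delta/\min\{|u|,1\}$. For $\delta=\min\{|u|,1\}/(10eD)$, this set has probability at most $1/2$. It follows that
$$|\varphi_j(u)|\le\exp(-c\min\{u^2,1\}).$$

Plancherel's identity gives $\int|\varphi_j|^2\le2\pi eD$. Applying the Cauchy–Schwarz inequality to two of the factors, we obtain $\int_{|u|>1}\prod_j|\varphi_j|\le Ce^{-cJ}$. By Fourier inversion, $g=g_0+O(e^{-cJ})$ uniformly, where
$$g_0(t)=\frac1{2\pi}\int_{-1}^1e^{-iut}\prod_j\varphi_j(u)\,du.$$

Let $\chi$ be the characteristic function of $(S-b)/s$. It satisfies $|\chi(u)|\le e^{-cu^2}$ for $|u|\le s$, and it converges pointwise to $e^{-u^2/2}$ by Lyapunov's central limit theorem. Dominated convergence gives $\int_{-s}^s(1+|u|)|\chi(u)-e^{-u^2/2}|\,du\to0$. Hence, uniformly in $x$,
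$$s\,g_0(b+sx)=\phi(x)+o(1),\qquad s^2g_0'(b+sx)=\phi'(x)+o(1).\tag{11}$$
This holds along every sequence of collections, so it is uniform over collections. This proves (i). The same estimates apply to the densities $g_{-j}$ and $g_{-jk}$ of sums with one or two terms omitted.

(ii) Since $|\phi'(x)|\le|x|$, estimate (11) bounds the oscillation of $g_{-j}$ on $[t-1,t]$ by $(C|t-b|/\sqrt J+o(1))/J$. Also,
$$g(t)\big(m_j(t)-\mathbb EX_j\big)=\mathbb E\big[(X_j-\mathbb EX_j)\,g_{-j}(t-X_j)\big].$$
The claim follows because $X_j-\mathbb EX_j$ is centered and bounded by one in absolute value.

(iii) For the stated $t$, we have $g(t)\ge c/\sqrt J$, while $g_{-jk}\le C/\sqrt J$. Given $S=t$, each pair $(X_j,X_k)$ therefore has density at most $C$ on $[0,1]^2$. For any Borel function $\zeta$, the part of this square where $|x_j-\zeta(x_j+x_k)|\le\delta$ has area at most $4\delta$. Consequently, the residual $R_{jk}=X_j-\mathbb E[X_j\mid X_j+X_k]$ satisfies
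$$\mathbb E\big[\,|R_{jk}|\ \big|\ S=t\big]\ge c.\tag{12}$$

Fix $a\perp\mathbf 1$. The average of $(a_j-a_k)^2$ over distinct indices is $2\|a\|_2^2/(J-1)$. We can thus choose $\lfloor J/2\rfloor$ disjoint pairs with $\sum(a_j-a_k)^2\ge\|a\|_2^2$. Let $\mathcal G$ be generated by the pair sums and the unpaired variable, if any. Then $S$ is $\mathcal G$-measurable. Given $\mathcal G$, the variables $Y_{jk}=(a_j-a_k)R_{jk}$ are independent and centered, and they sum to $a^\top X-\mathbb E[a^\top X\mid\mathcal G]$.

The Marcinkiewicz–Zygmund inequality states that $\mathbb E|\sum Y_i|\ge c\,\mathbb E(\sum Y_i^2)^{1/2}$ for independent centered variables, with an absolute constant $c$. Applying it given $\mathcal G$, and then Jensen's inequality given $S$, yields
$$2\,\mathbb E\big[\,|a^\top(X-m(S))|\ \big|\ S\big]\ge\mathbb E\Big[\,\Big|\sum Y_{jk}\Big|\ \Big|\ S\Big]\ge c\Big(\sum\mathbb E\big[\,|Y_{jk}|\ \big|\ S\big]^2\Big)^{1/2}.$$
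Together with (12), this proves the bound for the given $a$. A countable dense set of vectors $a$ and continuity give one exceptional null set for all $a$. $\square$

**Lemma 5.** *Let $m(t)=\mathbb E[\theta\mid T=t]$, let $\mathbf 1^\top\rho=1$, and let $I$ be an interval with $\mathbb P(T\in I)>0$. Suppose that, for almost every value $t\in I$ of $T$ and every $a\perp\mathbf 1$,*
$$|a^\top(t\rho-m(t))|\le\tfrac1{20}\,\mathbb E\big[\,|a^\top(\theta-m(t))|\ \big|\ T=t\big].$$
*Then there is an event $A$ with the properties in Lemma 3(iv).*

*Proof.* Condition throughout on $T\in I$. As $\omega$ ranges over the $[0,1]$-valued Borel functions of $\theta$, the pairs
$$\big(\mathbb E[\omega\mid T],\ \mathbb E[\omega(\theta-m(T))\mid T]\big)$$
form a convex and weakly compact set of square-integrable functions with values in $\mathbb R\times\mathbf 1^\perp$. Suppose that this set does not contain $(0.9,\ 0.9(T\rho-m(T)))$. Strict separation then gives square-integrable functions $a_0(T)$ and $a(T)\perp\mathbf 1$ such that, for every $\omega$,
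$$\mathbb E\big[\omega a_0+\omega\,a^\top(\theta-m(T))\big]<0.9\,\mathbb E\big[a_0+a^\top(T\rho-m(T))\big].$$

Let $\xi$ be the sign of $a^\top(\theta-m(T))$, and take $\omega=0.9+(\xi-\mathbb E[\xi\mid T])/20\in[0.8,1]$. Then $\mathbb E[\omega\mid T]=0.9$ and
$$\mathbb E\big[\omega\,a^\top(\theta-m(T))\ \big|\ T\big]=\tfrac1{20}\,\mathbb E\big[\,|a^\top(\theta-m(T))|\ \big|\ T\big].$$
By the hypothesis, this contradicts the strict inequality. Hence some $\omega$ attains the required pair. Let $A=\{T\in I,\ U\le\omega(\theta)\}$, where $U$ is an independent uniform variable on $[0,1]$. $\square$

**Proof of Lemma 3.** *Step 1: locating $b$.* Taking $x=\mu$ in (6) gives
$$\frac{(\mu-p)^2}{2\mu}\le\mu-p-p\ln(\mu/p)\le\mathbb E(\mu-T)^+\le\sigma.$$
Hence $\mu-p=O(J^{3/4})$. The density bound implies $\operatorname{ess\,inf}T\le\mu-J/(2D)$, so $\mathbb P(T<p)>0$ for large $J$.

By (7), $p\ln(b/p)\le\mu-p$, and thus $b/p\to1$. Lemma 2 now gives
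$$\mathbb P(T\le b)=\frac{b-p}b\to0,\qquad \mathbb E(b-T)^+=b-p-p\ln\frac bp=(1+o(1))\frac{(b-p)^2}{2b}.\tag{13}$$
By the central limit theorem, $(\mu-b)/\sqrt J\to+\infty$. Also, $\mu-b\le\mu-p=o(J)$.

*Step 2: exponential tilting.* For $r\in[0,1]$, let $P_r$ have density proportional to $e^{-rT}$ with respect to $P$. Under $P_r$, the items remain independent, and each marginal density changes by a factor between $e^{-r}$ and $e^r$. The derivative of $\mathbb E_rT$ in $r$ is $-\mathrm{Var}_r(T)$, and $\mathrm{Var}_r(T)\asymp J$.

There is therefore $\tau\asymp(\mu-b)/J$ with $\mathbb E_\tau T=b$. It satisfies $\tau\to0$ and $\kappa=\tau\sqrt J\to\infty$. Hence $\tau d\to\infty$ and $d=o(\sqrt J)$, and Chebyshev's inequality gives $\mathbb P(T\le b+d)\to0$. Moreover,
$$\|\mathbb E_\tau\theta-\mathbb E\theta\|_\infty=O(\tau),\qquad \mathrm{Var}_r(T)=(1+o(1))\sigma^2\quad\text{uniformly for }r\le\tau.\tag{14}$$

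Tilting does not change the law of $\theta$ given $T$. We apply Lemma 4 under $P_\tau$, and let $g$ be the tilted density of $T$. Then
$$f(t)=Ne^{\tau(t-b)}g(t),\qquad\text{where }N=\mathbb Ee^{-\tau(T-b)}.$$

*Step 3: parts (i) and (ii).* By Lemma 4(i), the ratio $g(t)/g(b)$ is bounded on $\mathbb R$ and tends to one uniformly on $I$. Substituting $t=b-y/\tau$ and using dominated convergence gives
$$\mathbb P(T\le b)=(1+o(1))\frac{f(b)}\tau,\qquad \mathbb E(b-T)^+=(1+o(1))\frac{f(b)}{\tau^2}.$$
Comparing with (13), we obtain $\tau(b-p)\to2$ and $f(b)=(2+o(1))/b$. This proves (ii).

It also shows that $N=f(b)/g(b)\asymp J^{-1/2}$. The function $r\mapsto\ln\mathbb Ee^{-r(T-b)}$ vanishes at $0$, has derivative zero at $\tau$, and has second derivative $\mathrm{Var}_r(T)$. By (14),
$$\ln N=-\int_0^\tau r\,\mathrm{Var}_r(T)\,dr=-(1+o(1))\frac{\tau^2\sigma^2}2.$$
Thus $\tau\sigma=(1+o(1))\sqrt{\ln J}$. Finally, $\mu-b=\int_0^\tau\mathrm{Var}_r(T)\,dr=(1+o(1))\tau\sigma^2$ and $b-p=o(\sigma)$. This completes (i).

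*Step 4: parts (iii) and (iv).* By Lemma 4(i) and (ii), uniformly on $I$,
$$\|m(t)-\mathbb E_\tau\theta\|_\infty=o(J^{-1/2}).\tag{15}$$
The vector $\bar m=\mathbb E[\theta\mid T\le b]$ is the average of $m(t)$ over $t\le b$ with weight $e^{\tau(t-b)}g(t)$. The total weight is at least $c/(\tau\sqrt J)$. Lemma 4(ii) gives
$$\int_{-\infty}^be^{\tau(t-b)}g(t)\,|m_j(t)-\mathbb E_\tau\theta_j|\,dt\le\frac{C/\kappa+o(1)}{\tau J}.$$
Hence $\|\bar m-\mathbb E_\tau\theta\|_\infty=o(J^{-1/2})$, and so $\mathbf 1^\top\bar m=b+o(\sqrt J)$.

For $t\in I$, we have $t\rho=(t/\mathbf 1^\top\bar m)\,\bar m$, where $t/\mathbf 1^\top\bar m=1+o(J^{-1/2})$. It follows that, uniformly on $I$,
$$\|t\rho-\mathbb E_\tau\theta\|_\infty=o(J^{-1/2}).\tag{16}$$
Since $J^{-1/2}=o(\tau)$, estimates (14) and (16) give (iii). Estimates (15) and (16) give $\|t\rho-m(t)\|_2=o(1)$, uniformly on $I$. By Lemma 4(iii), the hypothesis of Lemma 5 holds for large $J$. This proves (iv). $\square$
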